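# Dynamic Closest Pairs in Place, in Optimal Worst-Case Time

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show how to maintain the closest pair of $n$ objects, under an arbitrary distance function, in deterministic $O(n)$ worst-case time per insertion or deletion. The data structure is just an array holding the objects in a suitable order, together with $O(1)$ words. The best previous solution, Chan's improvement of Eppstein's conga line structure, takes $O(n)$ amortized time and $O(n)$ additional words. The freedom to rearrange the objects is essential: for read-only objects, we give a time-space trade-off and prove it tight up to a logarithmic factor. We also remove one of the two logarithmic factors from the general reduction of dynamic closest pairs to nearest neighbor searching. Applications include in-place quadratic-time algorithms for hierarchical clustering, greedy matching, and TSP heuristics.

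## 1. Introduction

Agglomerative clustering, greedy matching, and several tour construction heuristics share an inner loop: find the closest two objects in a set, remove them, and perhaps add an object made from them. The distances often have no usable geometry, and their matrix may be too large to store. We ask how much time and memory this loop needs.

Eppstein [6], adapting his earlier geometric technique [5], gave a linear-space "conga line" structure with amortized time $O(n\log n)$ per insertion and $O(n\log^2 n)$ per deletion. He also obtained $O(n)$ time per update with quadratic space. He observed that linear time is optimal, because every distance to a new object must be examined, and asked whether it requires quadratic space. Chan [2] answered this question with a structure using $O(n)$ space and $O(n)$ amortized time per update. Both linear-space structures have amortized bounds, and both store a linear number of words besides the objects.

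We remove the amortization and the additional storage together. Our main result (Theorem 1) is a deterministic structure with $O(n)$ **worst-case** update time and $O(1)$ **additional words**. It is implicit in the sense of Munro and Suwanda [8]: between updates it remembers only $n$ and the order of the objects in their array. As is usual for implicit structures, we assume that the objects have some fixed linear ordering, unrelated to their distances. Without this assumption we get the same worst-case time with $n/2$ additional bits.

The idea is as follows. Suppose a small set of *active* objects contains an endpoint of a closest pair. Let each active object in turn claim the nearest inactive object not yet claimed. Then a closest pair lies among the active and claimed objects, and the loss of a claimed object can be repaired by one scan. A claim needs no pointer, since we can record it by putting the two objects side by side. We gather these objects at the front of the array and recurse on small blocks of them, so that the recursion cannot separate them. Most of the work goes into keeping the active and claimed sets small, by a background process that also uses no pointers.

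We borrow three tools: Eppstein's conga lines, the spreading of a reconstruction over many updates [9], and the encoding of a bit in the order of two objects [7].

We prove two further results. If the objects cannot be moved, $O(s)$ words suffice for update time $O(n^2/s)$, while any structure with $S$ bits needs time $\Omega(n^2/S)$. And given a nearest neighbor structure with time $T(n)$ per operation, we maintain closest pairs in amortized time $O(T(n)\log n)$. The reductions of Eppstein [5] and Chan [2] lose two logarithmic factors in general, although Chan's loses none when $T(n)$ grows polynomially.

Our results are theoretical. The constants in the main construction are very large, and we have not implemented it.

## 2. Model of Computation

As in [6], each object occupies constant space, and the distance function $d$ takes values in a totally ordered set. Distances can be evaluated and compared in constant time. Ties are allowed, and no triangle inequality is assumed. We take $d$ to be symmetric, replacing it if necessary by $\min\{d(x,y),d(y,x)\}$. We write $\delta(X)$ for the smallest distance between two members of $X$, with $\delta(X)=+\infty$ if $|X|<2$.

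The set is initially empty, and its $n$ current members occupy the first $n$ cells of an array. An insertion supplies a new object, and a deletion specifies a cell, which may be found by a scan. After each update we report a closest pair. A word of additional memory holds an object, a distance, or an integer of $O(\log n)$ bits.

For the implicit structure we assume that two objects can be compared in constant time in a fixed linear ordering. The lexicographic ordering of their representations will do.

## 3. Filter Data Structure

We first describe one level of the recursion, which we call a *filter*. It keeps a closest pair in a short prefix of an array, while changing that prefix slowly. We call its array entries *items*, because later they will be groups of objects.

Fix the constants $\mu=4000$ and $\beta=7\mu$. A filter has two integer parameters, $c\ge64\beta$ and $u\ge1$. Its length $m$ is always a multiple of four with $m\ge cu$. Positions $2j-1,2j$ form a *unit*, whose two items are *mates*. Positions $4j-3,\dots,4j$ form a *block*. The *front* consists of the first
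$$r=4\lfloor \beta m/c\rfloor$$
blocks, and so occupies at most a quarter of the array.

The filter works in *rounds*. Before each round, its user may permute the blocks of the front. The user then updates, and flags, at most $u$ block positions. An update overwrites a block with four new items, appends a block, or removes the last block. Thus at most $4u$ items arrive and at most $4u$ leave. We require that $m$ change by at most four per round, so $r$ changes by zero or four.

Between rounds the filter stores two counters and a constant number of flag bits per item. Flags move with their items, and a flag of a unit or block is stored on each of its items.

Items may be flagged *active*, *kept*, or *held*. We maintain the following invariants at the end of each round.

* **(I1)** Some closest pair includes an active item.
* **(I2)** Active items are kept, kept items are held, and held items lie in the front.
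* **(I3)** The mate $w$ of an active item $p$ is inactive and held, and $d(p,w)\le d(p,y)$ for every unheld item $y$. If $w$ is kept, this inequality holds for every unkept item $y$.

The kept items will eventually replace the held ones. Similarly, items flagged *marked* will eventually replace the active ones. To choose them, we run a conga line through the units. Units may be flagged *visited*, and at most one is the *head* of the line. Certain blocks, consisting of visited units, are flagged as *links*. The *weight* of a pair of units $U,V$, and in particular of a link, is $\delta(U\cup V)$. To *dissolve* a link is to clear its flag.

A block is *free* if it lies in the front, is not a link, and contains no held item. Lemma 4 will show that there are always at least three free blocks.

### 3.1 Operations

**To pull two held items $p,y$.** Exchange them with the two items of a unit in a free block. The at most three units involved are *spoiled*: they become visited, none remains the head, and any links containing them are dissolved.

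**To attach an active item $p$.** Find the unheld item $y$ nearest to $p$. Make $y$ held, and pull $p,y$.

**To activate an inactive item $p$.** Let $q$ be its mate. Make $p$ active, kept, and held, and attach $p$. If $q$ is active, attach $q$.

**To renew an active item $p$ whose mate is unkept.** Find the unkept item $y$ nearest to $p$, and let $q$ be the mate of $y$. Make $y$ kept and held, and pull $p,y$. If $q\ne p$ and $q$ is active, attach $q$.

**To link two visited units $U,V$, neither of which is in a link.** If both lie outside the front, exchange $V$ with the other unit of $U$'s block. Otherwise, exchange $U,V$ with the two units of a free block containing neither. Flag the block now holding $U,V$ as a link. This operation spoils no unit.

**To take a step along the line.** If there is no head, visit any unvisited unit and make it the head. Let $X$ be the head. Visit the unvisited unit $Y$ minimizing $\delta(X\cup Y)$. Then visit the unvisited unit $Z$ minimizing $\delta(Y\cup Z)$, and make $Z$ the head.

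The step's *candidate* is the lighter of $\{X,Y\}$ and $\{Y,Z\}$. If the candidate contains $X$ and $X$ is in a link, that link is the candidate's *rival*. Otherwise the rival is a heaviest link. If the candidate is strictly lighter than its rival, dissolve the rival and link the candidate.

Each operation needs a constant number of scans of the array and $O(1)$ temporary words.

### 3.2 Schedule

Every round starts with the following work.

1. Clear the flags of the new items, then flag them as held, marked, and pending. Their units are visited.
2. If the front has shrunk, exchange each of the four blocks that left it with a free block.
3. Activate each pending item and clear its pending flag.

The rest of the round is background work, organized in *cycles*. When a cycle begins, set
$$\tau=\lfloor m/(cu)\rfloor,\qquad k=\tau u .$$
Clear all flags other than active, kept, and held. Flag the first $100k$ blocks as links, and their units as visited. The cycle has four stages of $\tau$ rounds each. The two counters store $\tau$ and the number of the current round within the cycle.

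**Stage 1: find a threshold.** The line is *finished* when fewer than three unvisited units remain. In each round, take steps until the line is finished or one of two limits is reached. The limits are $cu$ steps, and $50\beta u$ *front visits*. A front visit is a visit, made by a step, to a unit then lying in the front.

**Stage 2: mark.** In each round, examine up to $2cu$ unmarked items not yet examined in this cycle, flagging them as examined. To examine $p$, look for another unmarked item $q$ such that $d(p,q)$ is less than the weight of the heaviest current link. If there is one, mark both $p$ and $q$. At the end of the stage, mark all items in links.

**Stage 3: replace the active items.** In each round, activate up to $\mu u$ marked inactive items. At the end of the stage, make all unmarked items inactive, and then make all inactive items unkept.

**Stage 4: replace the held items.** In each round, renew up to $(\mu+8)u$ active items with unkept mates. At the end of the stage, make all unkept items unheld.

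Here "up to" means that we stop early only when no eligible item remains.

At the start of a cycle $ck\le m<2ck$, and during the cycle $m$ changes by at most $16\tau\le ck/4$. It follows that throughout the cycle
$$2\beta k\le r\le12\beta k, \tag{1}$$
and that the next cycle's stage length $\tau'\ge1$ satisfies
$$\tau/2\le\tau'\le2\tau. \tag{2}$$

### 3.3 Analysis

Lemmas 1–3 apply for as long as the required free blocks have been available. Lemma 4 then shows, by induction on time, that they always are.

**Lemma 1.** *The line is finished by the end of Stage 1. The steps of any one round change $O(u)$ block positions in the front, with a constant independent of $c$.*

*Proof.* There are initially fewer than $ck$ unvisited units. No more are created, and each step visits at least two. So fewer than $\tau/2$ rounds reach the limit of $cu$ steps.

The number of unvisited units in the front increases only when the front grows, and then by at most eight. Indeed, new units are visited, as are the units that pulling or linking brings into the front. The blocks brought back when the front shrinks were in it before. By (1), the stage therefore makes at most $24\beta k+8\tau<25\beta k$ front visits, and fewer than $\tau/2$ rounds reach the second limit. Some round reaches neither limit, so the line finishes.

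A step changes at most three front positions, and does so only if a unit of its candidate lies in the front. Consider such a step, other than the first of its round. If it makes no front visit, the unit in question is the head $Z$ of the preceding step. That unit either lay in the front when visited, or entered it by being linked to a unit $Y$ of the front. In either case the preceding step made a front visit. A round has at most $50\beta u+2$ front visits, so $O(u)$ of its steps change the front. ∎

**Lemma 2.** *During Stages 1 and 2 there are at least $50k$ links, and the weight of the heaviest link never increases. At most $\mu k$ items are marked during a cycle.*

*Proof.* A step can only replace a link by a lighter one. A round of these two stages loses at most $u$ links to updates, and at most $24u$ to its at most $8u$ pulls. So at most $50k$ links are lost altogether. This proves the first assertion.

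Let $t_0$ be the weight of the heaviest link at the end of Stage 1. Call a step *light* if its candidate has weight less than $t_0$, and let $\Phi$ count the links of weight less than $t_0$. A light step whose rival has weight at least $t_0$ increases $\Phi$ by one. No step decreases $\Phi$, lost links decrease it by at most $50k$ in total, and $\Phi\le100k$. There are therefore at most $150k$ light steps of this kind.

In any other light step, the rival has weight less than $t_0$. It is not a heaviest link, so it contains the head $X$. Since unvisited units are never in links, the rival was created as the candidate $\{Y,Z\}$ of the preceding step. That step was light, and its rival was a heaviest link, so it was of the first kind. Hence there are at most $300k$ light steps in all.

Call an item *exceptional* if it

* arrives during the cycle (at most $16k$ items);
* belongs to an initial link ($400k$ items);
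* belongs to a unit spoiled in Stage 1 (at most $48k$ items);
* belongs to $X$ or $Y$ in a light step (at most $1200k$ items); or
* belongs to the head or to an unvisited unit at the end of Stage 1 (at most six items).

There are at most $1700k$ exceptional items. We claim that any two nonexceptional items $p,q$ present at the end of Stage 1 satisfy $d(p,q)\ge t_0$.

Their units $P,Q$, which may be equal, have been intact since the cycle began, and both were visited by steps. Suppose $P$ was visited no later than $Q$. As $P$ was never spoiled and is not the final head, it served as $X$ or $Y$ in some step, and that step was not light. When its successor $P'$ was chosen, either $Q=P$ or $Q$ was still unvisited. In both cases $d(p,q)\ge\delta(P\cup P')\ge t_0$, proving the claim.

The pairs marked by examinations in Stage 2 are disjoint and have distance less than $t_0$. Each thus contains an exceptional item. Including the items in links and the new items, at most $3400k+400k+16k\le\mu k$ items are marked. ∎

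**Lemma 3.** *Every round preserves (I2) and (I3). Invariant (I1) holds from the end of Stage 3 of the first cycle onward.*

*Proof.* Updates and permutations of blocks never separate mates. No operation moves a held item out of the front, and blocks that leave a shrinking front are brought back. New items are held at once, so they violate no inequality of (I3), and activation pulls them into the front. Every other item that becomes held is pulled immediately.

Attaching $p$ gives it an inactive, held, unkept mate satisfying (I3). Renewing $p$ gives it an inactive, kept mate satisfying both inequalities of (I3). Whenever an activation or renewal takes away the mate of another active item, that item is attached again. All remaining active items retain their mates, whose flags in (I3) are unchanged. Their inequalities remain true as the held and kept sets grow.

By Lemma 2, all marked items are active by the end of Stage 3. After the flags are reset, the active items are exactly the marked ones, and none has a kept mate. So the reset preserves (I2) and (I3).

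Stage 4 starts with at most $\mu k$ active items having unkept mates. The activations of a round add at most $8u$ to this number. Each renewal reduces it by one, because the displaced item $q$, if any, already had an unkept mate. The number is thus zero at the end of the stage. By the second part of (I3), releasing the unkept items then preserves both invariants.

For (I1), let $t$ be the weight of the heaviest link at the end of Stage 2. Every item still unmarked was among the fewer than $2ck$ items present when the cycle began, and so has been examined. The thresholds used were all at least $t$, so any two unmarked items have distance at least $t$. On the other hand, the links supply $50k$ disjoint pairs of marked items, each of distance at most $t$.

By (2), at most $2\tau+3\tau'\le8\tau$ rounds pass before the end of Stage 3 of the next cycle. These rounds remove at most $32k$ items, so one of the disjoint pairs survives throughout. Between the two Stage 3 resets, both items of this pair are active. At the end of each round in this period, every inactive item is one of those left unmarked in Stage 2. Thus no pair of inactive items is closer than the surviving pair, and (I1) follows. ∎

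**Lemma 4.** *If the filter starts with no active, kept, or held items, it always has at least three free blocks.*

*Proof.* An activation or renewal makes at most one more item kept, and at most three more items held. Here we count the holding of a new item as part of its activation.

At the end of Stage 3 at most $\mu k$ items are kept. So at the end of the cycle, the number of held items is at most $\mu k+4k+(\mu+8)k\le3\mu k$. By (2), a cycle with parameter $k$ therefore starts with at most $6\mu k$ held items. It performs at most $(2\mu+24)k$ activations and renewals, which hold at most $7\mu k$ more.

There are never more than $100k$ links. Hence at most $(13\mu+100)k$ front blocks fail to be free, whereas $r\ge14\mu k$ by (1). ∎

In particular, the unheld or unkept item sought by an operation always exists.

To summarize, call an evaluation or comparison of distances, an exchange of two items, a flag access, or an arithmetic operation on indices a *basic operation*.

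**Lemma 5.** *There are integer constants $b,f\ge2$, independent of $c$ and $u$, with the following properties.*

1. *A filter retains at most $f$ bits per array position between rounds.*
2. *A round takes $O(cum)$ basic operations and $O(1)$ temporary words, and leaves a closest pair of items in the front.*
3. *At most $bu$ block positions of the front change per round, including the user's updates and positions that join or leave the front.*
4. *A filter can be started on any array with $cu\le m<2cu$ using $O(cum)$ basic operations.*

*Proof.* The two counters need $O(\log m)$ bits. We keep them in an extra track of one bit per position, which does not move with the items. This gives (1). A round makes $O(cu)$ scans.

By (I1), there is a closest pair $p,y$ with $p$ active. If $y$ is held, both lie in the front. Otherwise, by (I3), $p$ and its mate form a closest pair in the front. This proves (2).

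The user's updates, the resizing of the front, and the pulls of a round change $O(u)$ front positions, with a constant independent of $c$. Together with Lemma 1 this proves (3).

For (4), we have $\tau=1$. Clear all flags and run four rounds without updates. None of the operations relies on (I1), which holds afterward by Lemma 3. ∎

## 4. Implicit Data Structure

We now apply a filter to the blocks in the front of another filter. From one level to the next, the number of updates grows by a factor of $b$, and the cost of a distance evaluation grows by a factor of 16. Neither factor depends on $c$, so we can make the arrays shrink fast enough to outweigh both.

Set $c=128\beta b^2$ and $g=4f$, and define
$$m_0=4\left\lfloor \frac n{4g}\right\rfloor,\qquad m_{i+1}=4\left\lfloor\frac{\beta m_i}{c}\right\rfloor,\qquad u_i=2b^i .$$
Then
$$m_i\le m_0/(32b^2)^i. \tag{3}$$
By induction on $i$, each $m_i$ changes by at most four when $n$ changes by one.

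The items of *level $i$* are the sets of objects in the first $m_i$ consecutive runs of $g4^i$ cells. The distance between two items $x,y$ is $\delta(x\cup y)$, computed by brute force over their objects. The items of level $i+1$ are exactly the front blocks of level $i$.

Let $\ell$ be the least index with $m_\ell<cu_\ell$. Each level $i<\ell$ runs a filter with parameters $c$ and $u_i$. When it exchanges two items, it also exchanges the flags of their constituent items at all levels $j<i$. This takes time $O(4^i)$. To each such level $j$, the exchange is merely a permutation of front blocks.

For the moment, suppose that the filters' bits are in a separate bit array.

**To insert or delete an object.** For an insertion, put the object at the end of the array. For a deletion, overwrite it with the last object and shorten the array. This updates at most two block positions of level 0.

Then process the levels $i=0,1,\dots,\ell-1$ in order, using the new value of $\ell$. If level $i$ was already running, perform one round. A block of this level counts as updated if it contains a front position changed at level $i-1$; that level flags such positions as it works. If level $i$ was not running, start it. Filters at levels $i\ge\ell$ are abandoned.

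**To find the closest pair.** Examine all pairs of objects of level $\ell$. Also examine all pairs involving one of the fewer than $4g$ objects that lie beyond level 0. Return the best pair found.

**Lemma 6.** *These operations are correct and take time $O(n)$.*

*Proof.* If level $i>0$ was already running, so was level $i-1$. By Lemma 5, level $i$ then receives at most $bu_{i-1}=u_i$ block updates. If a level $i$ is newly started, its previous length was less than $cu_i$, so now $cu_i\le m_i<2cu_i$. Thus every filter is used as Lemma 5 requires.

At a running level, the smallest distance between items equals the smallest distance between objects of that level. Since the front contains a closest pair of items, this value is unchanged on passing to the objects of the next level. So level $\ell$ contains a closest pair of the objects of level 0. All pairs not contained in level 0 are examined directly.

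A basic operation at level $i$ takes time $O(16^i)$. By (3), processing this level takes time
$$O(b^i\,m_i\,16^i)=O(n/2^i),$$
and these bounds sum to $O(n)$.

Level $\ell$ has $g4^\ell m_\ell=O((4b)^\ell)$ objects, so examining its pairs takes time $O((16b^2)^\ell)$. This is constant if $\ell=0$. Otherwise $m_{\ell-1}\ge1$, so $(32b^2)^{\ell-1}\le n$ by (3), and the time is $O(n)$. The objects beyond level 0 contribute another $O(n)$ pairs. ∎

**Lemma 7.** *The bits of all the filters fit in an array of $n/2$ bits. If the objects have a linear ordering, this array can be represented by their arrangement, with constant time per access.*

*Proof.* Number the bits of level $i$ position by position, from $1$ to $fm_i$. Give bit $a$ the address $2^i(2a-1)$. These addresses are distinct and do not depend on $n$. By (3), they are at most $2fm_0=gm_0/2\le n/2$.

Represent the bit at address $j$ by whether the objects in cells $2j-1$ and $2j$ are in increasing or decreasing order. Because $g$ is even, these cells belong to the same item of level 0. Writing a bit therefore changes no item at any level.

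Conversely, we can move items without changing the represented bits. To exchange two items, exchange their contents two cells at a time, reading the two affected bits beforehand and restoring them afterward. Restore the affected bit in the same way when a deletion overwrites an object. When $m_0$ decreases, all bits still needed lie in the first $gm_0$ cells, by the address bound for the new lengths. ∎

**Theorem 1.** *For an arbitrary distance function, the closest pair of a set of $n$ objects can be maintained deterministically in $O(n)$ worst-case time per insertion or deletion, using only the array of objects and $O(1)$ additional words. If no linear ordering of the objects is available, the same time bound holds with $n/2$ further bits.*

*Proof.* Combine Lemmas 6 and 7. The levels are processed by a loop, so they share their temporary words and need no stack. Their old and new lengths, and their other parameters, are computed from the old and new values of $n$. ∎

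## 5. Read-Only Objects

Suppose now that the objects lie in $n$ slots that the data structure cannot write. An update fills, empties, or overwrites one slot, and tells us which slot it is.

**Theorem 2.** *For any $2\le s\le n$, a closest pair of read-only objects can be maintained with $O(s)$ words in $O(n^2/s)$ worst-case time per update.*

*Proof.* Divide the slots into $s$ groups of size at most $\lceil n/s\rceil$. Apply Theorem 1 to the indices of the groups, taking the distance between two groups to be $\delta$ of their union. When a slot changes, delete its group's index and insert it again. The deletion evaluates no distance involving that group, so the slot's old contents are not needed. An update makes $O(s)$ evaluations, each taking time $O(n^2/s^2)$. A closest pair of objects is then found by brute force within the closest pair of groups. ∎

Our lower bound follows the method of Borodin and Cook [1]: divide the computation into intervals, and take a union bound over the memory states with which an interval can begin.

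**Theorem 3.** *Let $1\le S\le n/4$. Consider a randomized data structure for $2n$ read-only objects that learns about them only by evaluating distances and retains $S$ bits between updates. Suppose that, on any deletion sequence, all its answers are correct with probability at least $2/3$. Then on some input it needs $\Omega(n^2/S)$ expected amortized evaluations per deletion, even if preprocessing is free.*

*Proof.* We may assume that $n$ is large. Call $n$ of the objects rows and the others columns, and let $N=\lfloor n/2\rfloor$. Choose pairs $e_1,\dots,e_N$, each consisting of a row and a column, uniformly subject to their rows being distinct. Give $e_t$ distance $t$, and give all other pairs distance $N+1$. For $t=1,\dots,N-1$, deletion $t$ removes the row of $e_t$. The correct answer is then $e_{t+1}$.

Put $K=S+2$ and $q=\lfloor n^2/4\rfloor$, and consider an interval of $K$ consecutive deletions. Fix the random bits of the algorithm, and all the pairs $e_t$ except the $K$ that must be reported in this interval. There remain at least $(n^2/2)^K$ equally likely choices for these $K$ pairs. The first deletion of the interval, and all earlier deletions, are now fixed.

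For each possible starting memory state, define a decision tree as follows. Run the algorithm, and check each answer by evaluating its distance. Stop if it is wrong, and otherwise supply its row as the next deletion. Allow at most $q$ evaluations in all.

A run that finds all $K$ unknown pairs is determined by the times at which their $K$ distances first appear, since the results of all other evaluations are then forced. Such a run also determines the pairs. The tree therefore succeeds with probability at most $q^K/(n^2/2)^K\le2^{-K}$. The probability that any of the $2^S$ trees succeeds is at most $1/4$.

So with probability at least $2/3-1/4$, the algorithm makes more than $q-K$ evaluations in the interval. There are $\Omega(n/S)$ disjoint intervals, giving $\Omega(n^3/S)$ expected evaluations over fewer than $n/2$ deletions. Some fixed input attains this expectation. ∎

Thus linear update time requires $\Omega(n)$ bits when the objects are read-only. With words of $O(\log n)$ bits, Theorems 2 and 3 differ by a factor of $O(\log n)$. We have not closed this gap.

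## 6. Truncated Conga Line Data Structure

The argument for (I1) is also useful when fast nearest neighbor searching is available. Suppose we are given a structure that supports insertions, deletions, and nearest neighbor queries on sets of at most $n$ objects, in time $T(n)$ per operation. We keep the current set $X$ in one copy of it. In this section we allow linear additional space, and treat a reinserted object as new.

**Lemma 8.** *Given $A\subseteq X$ and an integer $k\ge1$, we can find in time $O((|A|+1)T(n))$ a set $C$ of at most $2k+1$ objects with the following property. After any sequence of at most $k$ updates, if some closest pair includes a new object or a member of $A$, then some closest pair includes a new object or a member of $C$.*

*Proof.* If $A$ is empty, take $C$ empty. Otherwise form a conga line as in [6], starting at any member of $A$. From a member of $A$, go to the nearest unvisited member of $X$. From any other object, go to the nearest unvisited member of $A$. Stop when there is no eligible successor.

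This directed path visits all of $A$ and has at most $2|A|$ vertices. To construct it, build a second nearest neighbor structure for $A$, delete objects from both structures as they are visited, and restore the structure for $X$ afterward. By linear-time selection, choose the $2k+1$ shortest edges of the path, or all of them if there are fewer. Let $C$ consist of their tails.

After the updates, consider a closest pair $p,q$ of old objects, at least one of which is in $A$. At least one lies on the path; say that the path reaches $p$ first. Then $q$ was eligible to follow $p$, so the edge leaving $p$ has length at most $d(p,q)$. If that edge was chosen, then $p\in C$. If not, $2k+1$ edges of length at most $d(p,q)$ were chosen. Each deletion destroys at most two of them. One survives, and it is a closest pair with an endpoint in $C$. ∎

We apply this lemma to nested intervals of time, as is done in semi-online and offline algorithms [3, 4]. Here, however, we need no knowledge of future updates.

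**Theorem 4.** *Starting from the empty set, we can maintain a closest pair of at most $n$ objects in amortized time $O(T(n)\log n)$ per insertion or deletion, using two nearest neighbor structures and $O(n)$ additional words.*

*Proof.* Divide the updates into epochs. The length of an epoch is the least power of two that is at least $\max\{1,|X|\}$ when it begins. Bisect each epoch recursively into intervals.

At the start of each interval $I$, we compute a set $C_I$ of at most $2|I|+1$ objects. Its guarantee is that, after each update of $I$, some closest pair includes a member of $C_I$ or an object inserted during $I$. For a whole epoch, apply Lemma 8 with $A=X$ and $k=|I|$. For an interval with parent $J$, let $A$ consist of the surviving members of $C_J$ and the surviving objects inserted since $J$ began, and again take $k=|I|$. The guarantee follows by induction, and $|A|=O(|I|)$ in both cases.

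An interval containing one update leaves at most four possible endpoints. We find a closest pair by temporarily deleting each surviving one and querying for its nearest neighbor.

Interval $I$ costs $O(|I|T(n))$, and each update belongs to $O(\log n)$ intervals. The lengths of the unfinished intervals form a geometric series, so their cost can be charged to the insertions of the objects present when the last epoch began. The stored sets, and the list of the epoch's insertions, have total size $O(n)$. ∎

The theorem also applies to bichromatic closest pairs. Give pairs of the same color infinite distance, and implement each nearest neighbor structure by one structure per color.

## 7. Clustering, Matching, and Traveling Salesman Applications

Eppstein [6] reduced each of the following problems to $O(n)$ closest pair updates. Chan's structure therefore solves them in quadratic time with linear additional space. Ours solves them in place. We assume that results are written to an output stream, and that each object includes a label distinguishing it from the others.

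**Theorem 5.** *Each of the following can be performed in $O(n^2)$ time, using an array of $n$ constant-size objects and $O(1)$ additional words:*

* *agglomerative clustering with constant-size cluster representatives, including the centroid, median, and Ward methods;*
* *greedy matching;*
* *the multiple fragment and cheapest insertion TSP heuristics.*

*After initialization, each greedy choice takes $O(n)$ worst-case time.*

*Proof.* Initialize the structure of Theorem 1 by inserting the array entries from left to right.

For clustering, repeatedly replace the two closest representatives by a representative of their union. For matching, repeatedly report and delete the closest pair.

For the multiple fragment heuristic, an object records the two ends of a fragment, and the distance between two fragments is the length of the shortest edge joining their ends. Repeatedly replace the closest two fragments by their concatenation.

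For cheapest insertion, the objects are the tour edges and the unused sites. The distance between an edge and a site is the cost of inserting the site into the edge, and all other distances are infinite. Each choice replaces one edge and one site by two edges.

In every case a choice requires $O(1)$ updates. Performing the deletions first keeps the number of objects at most $n$. ∎

## References

[1] A. Borodin and S. Cook. A time-space tradeoff for sorting on a general sequential model of computation. *SIAM J. Comput.* 11:287–297, 1982.

[2] T. M. Chan. Dynamic generalized closest pair: Revisiting Eppstein's technique. *Proc. Symp. Simplicity in Algorithms*, pp. 33–37, 2020.

[3] D. Dobkin and S. Suri. Maintenance of geometric extrema. *J. ACM* 38:275–298, 1991.

[4] D. Eppstein. Offline algorithms for dynamic minimum spanning tree problems. *J. Algorithms* 17:237–250, 1994.

[5] D. Eppstein. Dynamic Euclidean minimum spanning trees and extrema of binary functions. *Discrete Comput. Geom.* 13:111–122, 1995.

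[6] D. Eppstein. Fast hierarchical clustering and other applications of dynamic closest pairs. *ACM J. Experimental Algorithmics* 5, 2000. arXiv:cs/9912014.

[7] J. I. Munro. An implicit data structure supporting insertion, deletion, and search in $O(\log^2 n)$ time. *J. Comput. Syst. Sci.* 33:66–74, 1986.

[8] J. I. Munro and H. Suwanda. Implicit data structures for fast search and update. *J. Comput. Syst. Sci.* 21:236–250, 1980.

[9] M. H. Overmars and J. van Leeuwen. Worst-case optimal insertion and deletion methods for decomposable searching problems. *Inform. Process. Lett.* 12:168–173, 1981.
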